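\documentclass[12pt]{amsart}

\usepackage{amsmath, amssymb, amsthm}
\usepackage[margin=1in]{geometry}

\newcommand{\Pp}{\mathbb{P}}
\newcommand{\Cc}{\mathbb{C}}
\newcommand{\Oo}{\mathcal{O}}
\newcommand{\mc}{\mathcal}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Jac}{Jac}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator*{\Res}{Res}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\begin{document}

\title[Self-Dual Eagon-Northcott Complexes of Koszul Modules]{Hermite Reciprocity and the Classification of Self-Dual Eagon-Northcott Complexes of Koszul Modules}
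\author{Claude}
\date{Autonomous unpublished manuscript}


\subjclass[2020]{Primary 13D02, 14F06, 15A69}

\begin{abstract}
Reed proved that a generalized Eagon-Northcott complex attached to a subspace $V_1\subset\wedge^2\Cc^{b+1}$ of dimension $2b-1$ is self-dual when the Koszul module of $V_1$ has finite length. We determine exactly when self-duality holds, for subspaces of any dimension over any field. Apart from the two term complexes defined by trivectors, both of Reed's hypotheses are necessary. In characteristic $p$ they are sufficient if and only if $b$ has a single nonzero digit in base $p$. We also show that the complex attached to the Jacobian of complex binary forms of degrees $b$ and $d$ is self-dual if and only if $b$ divides $d$ or is coprime to $d$. The case where $b$ divides $d$ is the derived Hermite Reciprocity of Raicu, Sam, Weyman and Yang.
\end{abstract}

\maketitle

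\section{Introduction}

Let $U$ be the standard representation of $SL_2(\Cc)$. One form of Hermite Reciprocity is an isomorphism
\[\wedge^r(\Sym^{d+r-1}U)\cong \Sym^r(\Sym^dU).\]
Its two sides are the ends of a complex. To a map $\varphi:F\to G$ of free modules of ranks $f$ and $g$ one attaches the complexes
\[\Sym^r(\varphi):\qquad \wedge^rF\to\cdots\to F\otimes\Sym^{r-1}G\to\Sym^rG.\]
For $r=f-g+1$ this is a generalized Eagon-Northcott complex \cite[Appendix A2.6]{Eisenbud} whose sequence of ranks is symmetric. One can therefore ask when it is isomorphic to its dual. This fails for a generic matrix with $g>1$ and holds for Hankel matrices \cite[Remark 3.7]{Hankel}. In the Hankel case, Raicu and Sam \cite{RaicuSam} related the duality to Hermite Reciprocity.

Reed \cite{Reed} found a second source of examples. Let $V_0$ be a vector space of dimension $b+1$, let $S=\Sym V_0$, and let $V_1\subset\wedge^2V_0$. The Koszul differentials restrict to a complex
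\begin{equation}\label{koszul}
V_1\otimes S(-1)\xrightarrow{\ \varphi\ }V_0\otimes S\longrightarrow S(1),
\end{equation}
whose middle homology $W(V_0,V_1)$ is called a Koszul module \cite{PS,Greens}. The main theorem of \cite{Reed} says that, over $\Cc$, the complex $\Sym^{b-1}(\varphi)$ is self-dual if $\dim V_1=2b-1$ and $W(V_0,V_1)$ has finite length.

The special case $V_0=\Sym^bU$, $V_1=\Sym^{2b-2}U$ is the member $d=b$ of the family
\[\varphi_{b,d}:\Sym^{b+d-2}U\otimes S(-1)\to\Sym^dU\otimes S,\qquad S=\Sym(\Sym^bU),\]
defined by the inclusions $\Sym^{b+d-2}U\subset\Sym^dU\otimes\Sym^bU$. Raicu, Sam, Weyman and Yang \cite[Section 3]{RSWY} proved that $\Sym^{b-1}(\varphi_{b,d})$ is self-dual whenever $b$ divides $d$. They call this derived Hermite Reciprocity, and they deduce it from a duality in the derived category for maps of vector bundles of constant corank one.

All of these results are sufficient conditions. We give conditions that are necessary and sufficient. For binary forms the answer is as follows.

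\begin{theorem}\label{binary}
Let $b\geq2$ and $d\geq1$. Over $\Cc$, the complex $\Sym^{b-1}(\varphi_{b,d})$ is self-dual if and only if $b$ divides $d$ or $\gcd(b,d)=1$.
\end{theorem}

Our main result treats all Koszul modules, with no assumption on the field, on the dimension of $V_1$, or on the length of $W(V_0,V_1)$. We write $\iota_x$ for contraction with $x$.

\begin{theorem}\label{main}
Let $V_0$ be a vector space of dimension $b+1$ over a field of characteristic $p\geq0$. Let $V_1\subset\wedge^2V_0$ be a nonzero subspace, let $\varphi$ be as in \eqref{koszul}, and let $r\geq1$. Then $\Sym^r(\varphi)$ is self-dual if and only if one of the following holds.
\begin{enumerate}
\item[(a)] $r=1$, $\dim V_1=b+1$, and $V_1=\{\iota_x\tau: x\in V_0^*\}$ for some $\tau\in\wedge^3V_0$.
\item[(b)] $r=b-1$, $\dim V_1=2b-1$, the module $W(V_0,V_1)$ has finite length, and either $p=0$ or
\[b=ap^n\quad\text{with }1\leq a<p\text{ and }n\geq0.\]
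\end{enumerate}
\end{theorem}

In particular the converse of Reed's theorem is true. His conclusion holds in every characteristic $p\geq b$, and in characteristic $2$ it holds exactly when $b$ is a power of $2$. The maps in (a) are the familiar skew-symmetric matrices attached to trivectors (see for instance \cite{Suciu}).

A self-duality produces an isomorphism $\wedge^rV_1^*\to\Sym^rV_0$ satisfying one identity, and we call such an isomorphism a Hermite map. Most of the work lies in showing that for $r\geq2$ a Hermite map can exist only under Reed's hypotheses. Under those hypotheses we follow the strategy of \cite{RSWY}: we construct a morphism in the derived category and lift it by Beilinson's theorem. The pairing in \cite{RSWY} is defined on divided powers. Its counterpart for symmetric powers acts on the homology sheaves through the binomial coefficients $\binom{b-1}{j}$. If one of these vanishes, an Euler characteristic computation shows that no other map can be a self-duality either.

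Section \ref{prelims} fixes notation and constructs the morphism just mentioned. In Section \ref{generic} we show that a Hermite map forces $\varphi$ to have generic corank one, and in Section \ref{bundles} that it forces $r=b-1$ and finite length. Section \ref{proofsec} treats the characteristic and completes the proof of Theorem \ref{main}. Theorem \ref{binary} is proved in Section \ref{binarysec}.

\section{Preliminaries}\label{prelims}

Let $S$ be a standard graded polynomial ring over a field $k$, and let $\Pp=\Proj S$. Let $F$ and $G$ be vector spaces of dimensions $f\geq1$ and $g\geq2$, and regard a matrix of linear forms
\[\varphi:F\otimes S(-1)\to G\otimes S\]
as a complex in homological degrees $1$ and $0$. Extending $\varphi$ to a derivation makes $\wedge F\otimes\Sym G\otimes S$ a differential graded algebra. Its strands are the complexes $\Sym^i(\varphi)$, with terms
\[\Sym^i(\varphi)_j=\wedge^jF\otimes\Sym^{i-j}G\otimes S(-j).\]
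The construction applies to any map of vector bundles. It is functorial, it takes direct sums to tensor products, and for $i>0$ it takes isomorphisms to locally split exact complexes. These facts hold in every characteristic \cite[Section 2.4]{Weyman}. The diagonal $\varphi\to\varphi\oplus\varphi$ induces comultiplications
\[\Delta:\Sym^{i+j}(\varphi)\to\Sym^i(\varphi)\otimes\Sym^j(\varphi).\]

We call $K=\Sym^r(\varphi)$ \emph{self-dual} if it is isomorphic to a shift of $\Hom_S(K,S)$. Since the differentials are linear, the constant terms of such an isomorphism again form an isomorphism of complexes. We therefore always take it to be given by matrices over $k$.

\begin{lemma}\label{ranks}
If $r\geq1$ and $\Sym^r(\varphi)$ is self-dual, then $r=f-g+1$.
\end{lemma}

\begin{proof}
The term in degree $0$ has rank $\binom{g+r-1}{r}$. If $r>f$, the last nonzero term has the smaller rank $\dim\Sym^{r-f}G$. If $r\leq f$, it has rank $\binom fr$, and equality forces $f=g+r-1$.
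\end{proof}

\begin{remark}
For $f\geq g$, the generalized Eagon-Northcott complexes $C_i(\varphi)$ satisfy $C_i(\varphi)^*\cong C_{f-g-i}(\varphi)$ up to shift, and $C_i(\varphi)=\Sym^i(\varphi)$ for $i>f-g$. For $0\leq i\leq f-g$, the ranks in degree $0$ show that $C_i(\varphi)$ is self-dual exactly when $2i=f-g$, whatever $\varphi$ is. Thus Theorem \ref{main} decides self-duality for every member of this family when $\varphi$ comes from a Koszul module.
\end{remark}

For $r=f-g+1$, let $K^\dagger$ be the dual of $K$, indexed so that $K^\dagger_j=\Hom_S(K_{r-j},S(-r))$. A chain map $\Phi:K^\dagger\to K$ is the same as a cycle of homological degree $r$ in $K\otimes K$. Up to sign, $\Phi_j$ is the component of this cycle in $K_j\otimes K_{r-j}$.

Now let $Y$ be a variety, and let $\mc A$ be a map of vector bundles on $Y$ whose cokernel is a line bundle $\mc L$ and whose kernel $\mc E$ has rank $r$. Locally $\mc A$ is the direct sum of an isomorphism and the zero map $\mc E\to\mc L$. So $\Sym^i\mc A$ is locally split, and multiplication identifies its homology sheaves as
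\begin{equation}\label{homology}
\mc H_j(\Sym^i\mc A)=\wedge^j\mc E\otimes\mc L^{i-j}\qquad(0\leq j\leq i).
\end{equation}
The highest nonzero homology sheaf of $\Sym^{2r}\mc A$ is $\mc N=\det\mc E\otimes\mc L^r$, in degree $r$. In the derived category $D(Y)$ we thus have morphisms
\begin{equation}\label{copairing}
\mc N[r]\to\Sym^{2r}\mc A\xrightarrow{\ \Delta\ }\Sym^r\mc A\otimes\Sym^r\mc A,
\end{equation}
and by adjunction a morphism
\[\Psi:\mc Hom(\Sym^r\mc A,\mc N[r])\to\Sym^r\mc A.\]
The next lemma is the analogue for symmetric powers of \cite[Theorem 3.2]{RSWY}. We will need its coefficients even in characteristic $0$.

\begin{lemma}\label{psi}
Let $\theta_1,\dots,\theta_r$ and $\xi$ be local bases of $\mc E$ and $\mc L$. On homology, \eqref{copairing} sends $\theta_1\cdots\theta_r\xi^r$ to
\begin{equation}\label{local}
\sum_{I\subset\{1,\dots,r\}}\sgn(I,I^c)\binom r{|I|}\,\theta_I\xi^{r-|I|}\otimes\theta_{I^c}\xi^{|I|}.
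\end{equation}
In particular $\mc H_j(\Psi)$ is $\binom rj$ times an isomorphism.
\end{lemma}

\begin{proof}
By functoriality we may replace $\mc A$ locally by the zero map $\mc E\to\mc L$. Then \eqref{local} is the part of bidegree $(r,r)$ of $(\xi\otimes1+1\otimes\xi)^r\prod_i(\theta_i\otimes1+1\otimes\theta_i)$.
\end{proof}

\section{Hermite Maps and the Generic Rank of $\varphi$}\label{generic}

Until the end of Section \ref{proofsec}, $\varphi$ is the map in \eqref{koszul}, $\dim V_1=b+r$ with $r\geq1$, and $K=\Sym^r(\varphi)$. Put $A=V_0^*$ and $H=V_1^*$. The dual of $V_1\subset\wedge^2V_0$ is a nonzero alternating map
\[[\ ,\ ]:A\times A\to H.\]
We view $S$ as the ring of polynomials on $A$. The transpose of $\varphi$ at a point $x\in A$ is $\ad_x=[x,-]$, and we write $C(x)$ for its kernel. Over an algebraically closed field, $W(V_0,V_1)$ has finite length if and only if $C(x)=kx$ for all $x\neq0$.

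A \emph{Hermite map} is a linear isomorphism $w:\wedge^rH\to\Sym^rV_0$ such that
\begin{equation}\label{hermite}
w([x,u]\wedge\eta)(x)=0
\end{equation}
identically in $x,u\in A$ and $\eta\in\wedge^{r-1}H$. We write $w_x\in\wedge^rV_1$ for the functional $\eta\mapsto w(\eta)(x)$, which is nonzero for $x\ne0$. We say that $h\in H$ \emph{kills} $w_x$ if $\iota_hw_x=0$. Thus \eqref{hermite} says that $[x,A]$ kills $w_x$.

\begin{lemma}\label{exists}
If $K$ is self-dual, then a Hermite map exists.
\end{lemma}

\begin{proof}
Since \eqref{koszul} is a complex, the multiplication $K_0=\Sym^rV_0\otimes S\to S(r)$ vanishes on the image of $K_1$. It is therefore a cycle in $K^\dagger_r$, given by the identity tensor in $(\Sym^rV_0)^*\otimes S_r$. An isomorphism $K^\dagger\to K$ takes it to a cycle in $K_r$ given by a nondegenerate tensor $w\in\wedge^rV_1\otimes S_r$. The cycle condition is \eqref{hermite}.
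\end{proof}

For the rest of this section and the next, $k$ is algebraically closed and $w$ is a Hermite map. Since $[x+tv,A]$ kills $w_{x+tv}$, for $j\leq r$ and $\eta\in\wedge^{r-j}H$ we have
\begin{equation}\label{swap}
w([x,u_1]\wedge\dots\wedge[x,u_j]\wedge\eta)(x+tv)=(-t)^jw([v,u_1]\wedge\dots\wedge[v,u_j]\wedge\eta)(x+tv).
\end{equation}

\begin{lemma}\label{basic}
Let $x\in A$ satisfy $[x,A]\neq0$.
\begin{enumerate}
\item If $y,z\in A$ and $[y,z]=0$, then $[z,A]$ kills $w_y$.
\item The map $w$ induces an isomorphism $\wedge^r(H/[x,A])\to\Sym^r(C(x)^*)$. Moreover $C(x)$ is determined by the subspace $[x,A]$.
\item $\dim[x,A]\geq r+1$.
\item If $j\leq r$ and $[x,u_1],\dots,[x,u_j]$ are independent, then for some $v\in A$ the elements $[v,u_1],\dots,[v,u_j]$ are independent modulo $[x,A]$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The element $[y+tu,z]=t[u,z]$ kills $w_{y+tu}$. So $[u,z]$ kills $w_{y+tu}$ for all $t\neq0$, and hence for $t=0$.

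(2) By (1), the forms in $w([x,A]\wedge\wedge^{r-1}H)$ vanish on $C(x)$. So the induced map exists, and it is surjective. If $c=\dim C(x)$, then $\dim H/[x,A]=c+r-1$, and both sides have dimension $\binom{c+r-1}r$. It follows that $w([x,A]\wedge\wedge^{r-1}H)$ consists of all forms of degree $r$ vanishing on $C(x)$, and this space determines $C(x)$.

(3) Otherwise, extend a basis of $[x,A]$ to independent elements $h_1,\dots,h_r$ of $H$. For $v\notin C(x)$, the product $\eta=h_1\wedge\dots\wedge h_r$ is divisible by $[v,x]$, so $w(\eta)(v)=0$. Such $v$ are dense, which contradicts the injectivity of $w$.

(4) By (3) we may enlarge the list and assume $j=r$. The coefficients of $t^r$ in \eqref{swap} give
\[w([x,u_1]\wedge\dots\wedge[x,u_r])(v)=(-1)^rw([v,u_1]\wedge\dots\wedge[v,u_r])(x).\]
The left side is nonzero for some $v$. This proves the claim, because $[x,A]$ kills $w_x$.
\end{proof}

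Call $x\in A$ \emph{regular} if $\dim C(x)$ is as small as possible. The regular elements form a dense open set, and they satisfy $[x,A]\neq0$. The proof of the next lemma begins with the deformation argument of Duflo and Vergne \cite{DV}.

\begin{lemma}\label{operators}
Let $x$ be regular, and put $L=C(x)$, $B=[x,A]$ and $\bar A=A/L$. Then $[L,A]\subset B$ and $[L,L]=0$. Hence the bracket induces an alternating map $\kappa:\bar A\times\bar A\to H/B$, and each $y\in L$ defines an endomorphism $J_y=\ad_x^{-1}\ad_y$ of $\bar A$. The $J_y$ commute, and
\begin{equation}\label{adjoint}
\kappa(J_yu,v)=\kappa(u,J_yv),\qquad\kappa(u,J_y^iu)=0\quad(u,v\in\bar A,\ i\geq0).
\end{equation}
\end{lemma}

\begin{proof}
Fix $u\in A$. The spaces $C(x+tu)$ form a vector bundle near $t=0$, so each $y\in L$ extends to a local section $y(t)=y+ty_1+t^2y_2+\cdots$. Expanding $[x+tu,y(t)]=0$ gives
\begin{equation}\label{expand}
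[x,y_1]=[y,u],\qquad[u,y_1]=-[x,y_2].
\end{equation}
The first equation shows that $[L,A]\subset B$. If $y\in L$ is regular, it follows that $[y,A]=B$, so $C(y)=L$ by Lemma \ref{basic}(2). Such $y$ are dense in $L$, and therefore $[L,L]=0$.

Now \eqref{expand} says that $y_1=J_yu$ in $\bar A$ and that $\kappa(u,J_yu)=0$. Polarizing gives the first identity in \eqref{adjoint}. That identity reduces the second to the known cases $i=0,1$.

Finally, the bracket vanishes on $C(x+tu)$ whenever $x+tu$ is regular. So $[y(t),y'(t)]=0$ for any two sections. The coefficient of $t$ gives $[y,J_{y'}u]=[y',J_yu]$, that is, $J_yJ_{y'}=J_{y'}J_y$.
\end{proof}

\begin{proposition}\label{corank}
If $r\geq2$, then $C(x)=kx$ for every regular $x$.
\end{proposition}

\begin{proof}
Keep the notation of Lemma \ref{operators}, and suppose that $c=\dim L\geq2$. Let $M\neq0$ be a joint generalized eigenspace of the $J_y$, with eigenvalue $\lambda\in L^*$. Since $J_x$ is the identity, $\lambda\neq0$. By \eqref{adjoint}, $M$ is orthogonal under $\kappa$ to the other generalized eigenspaces. Write
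\[\bar w:\wedge^r(H/B)\xrightarrow{\ \cong\ }\Sym^r(L^*)\]
for the isomorphism of Lemma \ref{basic}(2). We will find a two-dimensional subspace of $H/B$ that kills $w_y$ for all $y\in\ker\lambda$.

First fix $y\in\ker\lambda$, so that $J_y$ is nilpotent on $M$. If $J_y|_M$ were a single Jordan block, then \eqref{adjoint} would give $\kappa(M,M)=0$, and hence $\kappa(\bar A,M)=0$. This contradicts Lemma \ref{basic}(4) with $j=1$. So $\ker(J_y|_M)$ has dimension at least two. It is stable under the commuting operators $J_z$, $z\in L$, and so it contains a stable subspace $N$ of dimension two. Let $u_1,u_2\in A$ lift a basis of $N$. By Lemma \ref{basic}(4) with $j=2$, there is a $v\in A$ such that
\[h_1=\kappa(v,u_1),\qquad h_2=\kappa(v,u_2)\]
span a two-dimensional subspace $\Lambda\subset H/B$. Since $[y,u_1]=[y,u_2]=0$, Lemma \ref{basic}(1) shows that $\Lambda$ kills $w_y$.

We claim that $\Lambda$ does not depend on $y$. For $z\in L$ the determinant of $J_z|_N$ is $\lambda(z)^2$, so $[z,u_1]\wedge[z,u_2]=\lambda(z)^2[x,u_1]\wedge[x,u_2]$. For $\eta\in\wedge^{r-2}H$, identity \eqref{swap} at $z$ becomes
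\[\lambda(z)^2\,w([x,u_1]\wedge[x,u_2]\wedge\eta)(z+tv)=t^2\,w([v,u_1]\wedge[v,u_2]\wedge\eta)(z+tv).\]
Comparing the coefficients of $t^2$, as polynomials in $z\in L$, we find that
\[\bar w\big(h_1\wedge h_2\wedge\wedge^{r-2}(H/B)\big)\subset\lambda^2\Sym^{r-2}(L^*).\]
Both sides have dimension $\binom{c+r-3}{r-2}$, so they are equal. Hence the space $h_1\wedge h_2\wedge\wedge^{r-2}(H/B)$ depends only on $\lambda$. Since $\dim H/B=c+r-1\geq r+1$, its annihilator in $H/B$ under the wedge product is exactly $\Lambda$. This proves the claim.

So $\Lambda$ kills $w_y$ for all $y\in\ker\lambda$, and $\bar w$ induces a surjection
\[\wedge^r\big((H/B)/\Lambda\big)\to\Sym^r\big((\ker\lambda)^*\big).\]
This is impossible, because $\binom{c+r-3}r<\binom{c+r-2}r$ for $c\geq2$.
\end{proof}

\section{Hermite Maps and Vector Bundles on Projective Space}\label{bundles}

Assume that $r\geq2$, and identify $\Pp=\Pp^b$ with the space of lines in $A$. For regular $x$, the space $[x,A]$ has dimension $b$ by Proposition \ref{corank}. So $b\geq r+1$ by Lemma \ref{basic}(3). Moreover $w_x$ is killed by a subspace of codimension $r$ in $H$, so it is decomposable. Decomposability is a closed condition, and $w_x\neq0$ for $x\neq0$. Thus $x\mapsto w_x$ defines a morphism from $\Pp$ to a Grassmannian, whose Pl\"ucker coordinates have degree $r$. (For $r=2$ such morphisms are studied in \cite{SU}.) Pulling back the tautological sequence gives an exact sequence of vector bundles
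\begin{equation}\label{tauto}
0\to\mc F\to H\otimes\Oo\to\mc G\to0,\qquad\operatorname{rk}\mc G=r,\quad\det\mc G=\Oo(r).
\end{equation}
The fiber of $\mc F$ at $x$ consists of the elements that kill $w_x$. It contains $[x,A]$, with equality for regular $x$. So the bracket gives a generically surjective map
\begin{equation}\label{admap}
A\otimes\Oo(-1)\to\mc F.
\end{equation}

\begin{lemma}\label{linear}
There is a linear subspace $\Pi\subset\Pp$ of dimension $b-r$ with $\mc G|_\Pi\cong\Oo_\Pi(1)^r$.
\end{lemma}

\begin{proof}
Fix a regular $x$. By Lemma \ref{basic}(3) and (4), there are $v,u_1,\dots,u_r\in A$ such that the $[v,u_i]$ form a basis of $H/[x,A]$. In particular $x$ and $v$ are independent. Regard $h=[x,v]$ as a section of $\mc G$. It vanishes at $x$. Since $h=[x+tu,v]+t[v,u]$, its derivative at $x$ in the direction $u$ is the class of $[v,u]$ in $H/[x,A]$.

Suppose that $h$ vanishes on a linear subspace $\Pi'$ through $x$. Its derivatives in the directions $u_1,\dots,u_r$ then define a map $\Oo_{\Pi'}(1)^r\to\mc G|_{\Pi'}$ that is an isomorphism at $x$. The determinant of this map is a section of $\Oo_{\Pi'}$, so it is a nonzero constant. Therefore
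\begin{equation}\label{trivial}
h|_{\Pi'}=0\quad\Longrightarrow\quad\mc G|_{\Pi'}\cong\Oo_{\Pi'}(1)^r.
\end{equation}

Let $\ell$ be the line through $x$ and $v$. We have $h\in[y,A]$ for every point $y$ of $\ell$. So $h|_\ell=0$, and $H^0(\mc G|_\ell(-2))=0$ by \eqref{trivial}. Let $\Pi$ be the projectivization of $\{u:[v,u]\in[x,A]\}$. It has dimension $b-r$ and contains $\ell$. By semicontinuity, $H^0(\mc G|_{\ell'}(-2))=0$ for a general line $\ell'\subset\Pi$ through $x$. But $h|_{\ell'}$ vanishes to order two at $x$, so it is zero. These lines cover a dense subset of $\Pi$. Hence $h|_\Pi=0$, and \eqref{trivial} applies to $\Pi$.
\end{proof}

\begin{proposition}\label{rigid}
If $r\geq2$ and a Hermite map exists, then $r=b-1$ and $W(V_0,V_1)$ has finite length.
\end{proposition}

\begin{proof}
Suppose that $b-r\geq2$. Then $\mc G(-1)$ is trivial on a plane by Lemma \ref{linear}, so it is trivial by Horrocks' criterion \cite[Chapter I, Section 2.3]{OSS}. We recall the argument, since we need it in all characteristics. Let $\mc V$ be a bundle on $\Pp^n$, $n\geq3$, that is trivial on a hyperplane. Then $H^1(\mc V(i-1))\to H^1(\mc V(i))$ is surjective for all $i$. These groups vanish for $i\ll0$, so $H^1(\mc V(-1))=0$. Hence the trivializing sections lift to $\Pp^n$, and their determinant is a nonzero constant.

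Thus $\mc G^*\cong\Oo(-1)^r$. The bundle $\mc F$ has rank $b$ and determinant $\Oo(-r)$, so $\mc F(1)\cong(\wedge^{b-1}\mc F^*)(1-r)$. The dual of \eqref{tauto} gives a left resolution of this bundle with terms
\[D^i(\mc G^*)\otimes\wedge^{b-1-i}V_1\otimes\Oo(1-r),\qquad0\leq i\leq b-1,\]
where $D^i$ denotes the divided power. The $i$-th term is a sum of copies of $\Oo(1-r-i)$. It has no $H^i$, because $r\geq2$ and $i<b$. So $H^0(\mc F(1))=0$, which is absurd since \eqref{admap} is nonzero.

Therefore $r=b-1$. The map \eqref{admap} factors through $(A\otimes\Oo(-1))/\Oo(-2)$. This bundle has rank $b$ and determinant $\Oo(1-b)$, as does $\mc F$. A generically surjective map between them must be an isomorphism. So $\ad_x$ has rank $b$ for every $x\neq0$, and $W(V_0,V_1)$ has finite length.
\end{proof}

\section{Self-Duality via Comultiplication}\label{proofsec}

Suppose now that $k$ is algebraically closed, that $r=b-1\geq1$, and that $W(V_0,V_1)$ has finite length. On $\Pp^b$ we have an exact sequence
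\begin{equation}\label{tango}
0\to\mc E\to V_1\otimes\Oo(-1)\to V_0\otimes\Oo\to\Oo(1)\to0.
\end{equation}
Here $\mc E$ has rank $r$ and determinant $\Oo(-2r)$. Up to duality and a twist it is a Tango bundle \cite{OSS}. In the notation of Section \ref{prelims} we have $\mc L=\Oo(1)$ and $\mc N=\Oo(-r)$. So $\Psi$ is a morphism $\widetilde{K^\dagger}\to\widetilde K$ in $D(\Pp^b)$, where the tilde denotes sheafification.

Beilinson's theorem \cite{Beilinson} says that sheafification is an equivalence from the homotopy category of bounded complexes of finite sums of $S,S(-1),\dots,S(-b)$ to the bounded derived category of coherent sheaves on $\Pp^b$. For degree reasons there are no nonzero homotopies among maps between $K$ and $K^\dagger$. As in \cite[Section 3.2]{RSWY}, morphisms between these complexes in $D(\Pp^b)$ are therefore the same as chain maps of degree zero. Lemma \ref{psi} now gives the following.

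\begin{proposition}\label{lift}
The morphism $\Psi$ comes from a unique chain map $K^\dagger\to K$ of degree zero. This map is an isomorphism if and only if $\binom rj\neq0$ in $k$ for all $0\leq j\leq r$. \qed
\end{proposition}

To exclude other isomorphisms we use the integers
\[a_j=(-1)^j\chi\big(\mc H_j(\widetilde K)\big)=(-1)^j\chi\big(\wedge^j\mc E\otimes\Oo(r-j)\big).\]

\begin{lemma}\label{euler}
For $1\leq j\leq r-1$ we have $a_j+a_{r-j}>0$.
\end{lemma}

\begin{proof}
Let $q$ be the class of $\Oo(1)$ in the Grothendieck ring of $\Pp^b$. By \eqref{tango},
\[\sum_j(-t)^j\big[\wedge^j(\mc E(-1))\big]=\frac{(1-t)(1-t/q^2)^{2b-1}}{(1-t/q)^{b+1}}.\]
For every integer $n$ we have $\chi(\Oo(n))=\Res_{q=1}q^{n+b}(q-1)^{-b-1}dq$, where $q$ is now a variable. Twisting by $\Oo(b-1)$, we obtain
\[a(t):=\sum_ja_jt^j=(1-t)\Res_{q=1}\frac{(q-t/q)^{2b-1}\,dq}{(q+t/q-1-t)^{b+1}}.\]
Take $t$ real, small and positive, and substitute $y=q+t/q$. With $\rho=q-t/q=\sqrt{y^2-4t}$ we have $dq=(y+\rho)\,dy/(2\rho)$. Hence
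\begin{equation}\label{twoterms}
2a(t)=\frac{1-t}{b!}\,\frac{d^b}{dy^b}\Big(y(y^2-4t)^{b-1}+(y^2-4t)^{b-1/2}\Big)\Big|_{y=1+t}.
\end{equation}
Put $y=2s\sqrt t$, so that $y=1+t$ corresponds to $s_0=(t^{1/2}+t^{-1/2})/2$. The Rodrigues formulas for the Legendre and Chebyshev polynomials \cite[Chapter IV]{Szego} are
\[\frac{d^b}{ds^b}(s^2-1)^b=2^bb!\,P_b(s),\qquad\sqrt{s^2-1}\,\frac{d^b}{ds^b}(s^2-1)^{b-1/2}=(2b-1)!!\,T_b(s).\]
So the second summand in \eqref{twoterms} contributes a constant multiple of $2t^{b/2}T_b(s_0)=1+t^b$. The first summand is the derivative of $(y^2-4t)^b/(2b)$, so it contributes $(1-t)(4\sqrt t)^rP_b'(s_0)/b$.

The generating function $\sum_nP'_{n+1}(s)\zeta^n=(1-2s\zeta+\zeta^2)^{-3/2}$ gives
\[\sum_n(4\sqrt t)^nP'_{n+1}(s_0)\zeta^n=(1-4\zeta)^{-3/2}(1-4t\zeta)^{-3/2}.\]
Write $(1-4\zeta)^{-3/2}=\sum_n\gamma_n\zeta^n$, so that $\gamma_0=1$ and $\gamma_n/\gamma_{n-1}=(4n+2)/n$. Put $m_j=\gamma_j\gamma_{r-j}/b>0$. The first contribution is then $(1-t)\sum_{j=0}^rm_jt^j$, and therefore
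\[2a_j=m_j-m_{j-1}\qquad(1\leq j\leq r).\]
Now let $1\leq j\leq r-1$ and $i=r-j$. Using the symmetry $m_n=m_{r-n}$, we get
\begin{align*}
\frac{2(a_j+a_i)}{m_j}&=2-\frac{m_{j-1}}{m_j}-\frac{m_{j+1}}{m_j}=2-\frac{j(2i+3)}{(2j+1)(i+1)}-\frac{i(2j+3)}{(2i+1)(j+1)}\\
&=\frac{(r+1)(r+2)}{(i+1)(j+1)(2i+1)(2j+1)}>0.\qedhere
\end{align*}
\end{proof}

\begin{proposition}\label{charp}
If $K$ is self-dual, then $\binom rj\neq0$ in $k$ for all $0\leq j\leq r$.
\end{proposition}

\begin{proof}
Let $\Sigma$ be the set of $j\in\{0,\dots,r\}$ with $\binom rj=0$ in $k$. It is contained in $\{1,\dots,r-1\}$ and is stable under $j\mapsto r-j$. Let $\Phi:K^\dagger\to K$ be an isomorphism, and put $\alpha=\Psi\Phi^{-1}$. This endomorphism of $K$ is given by matrices over $k$. So for $n\gg0$, Fitting's lemma gives a decomposition into complexes of graded free modules
\[K=K'\oplus K'',\qquad K'=\im\alpha^n,\quad K''=\ker\alpha^n,\]
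with $\alpha$ invertible on $K'$. By Lemma \ref{psi}, $\alpha$ is zero on $\mc H_j(\widetilde K)$ for $j\in\Sigma$ and invertible on it otherwise. So $\mc H_j(\widetilde{K''})$ equals $\mc H_j(\widetilde K)$ for $j\in\Sigma$ and is zero otherwise.

On $\mc H_0(\widetilde K)=\Oo(r)$, the map $\alpha$ is a nonzero scalar. The space $\Sym^rV_0$ of generators of $K_0$ maps isomorphically to $H^0(\Oo(r))$, so $\alpha$ is invertible on $K_0$ and $K''_0=0$. The terms of $\widetilde{K''}$ are therefore sums of line bundles $\Oo(-j)$ with $1\leq j\leq b-1$, and these have no cohomology. Thus
\[0=\chi(\widetilde{K''})=\sum_{j\in\Sigma}a_j=\frac12\sum_{j\in\Sigma}(a_j+a_{r-j}).\]
By Lemma \ref{euler}, $\Sigma$ is empty.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Lemma \ref{ranks} we may assume that $\dim V_1=b+r$.

Let $r=1$. If $K$ is self-dual, Lemma \ref{exists} gives a Hermite map $w:H\to V_0$. The trilinear form $\tau(v,x,u)=w([x,u])(v)$ vanishes when $x=u$ and when $v=x$. So it is alternating, and it defines an element of $\wedge^3V_0$. The elements $\iota_v\tau=w_v$ fill $V_1$, which gives (a). Conversely, in case (a) we identify $A$ with $V_1$ by $v\mapsto\iota_v\tau$. Then $\varphi$ becomes a skew-symmetric matrix, so $K$ is self-dual. Case (b) with $r=1$ has $b=2$ and $V_1=\wedge^2V_0$, and it is contained in (a).

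Let $r\geq2$. If $K$ is self-dual, it remains so over $\bar k$. Then $r=b-1$ and $W(V_0,V_1)$ has finite length by Lemma \ref{exists} and Proposition \ref{rigid}. All the $\binom{b-1}j$ are nonzero in $k$ by Proposition \ref{charp}. Conversely, if these conditions hold, the chain map $\Psi$ is defined over $k$, and it is an isomorphism by Proposition \ref{lift}.

It remains to interpret the last condition when $p>0$. By Lucas' theorem, all the $\binom{b-1}j$ are prime to $p$ if and only if every digit of $b-1$ in base $p$, except possibly the leading one, equals $p-1$. This says that $b=ap^n$ with $1\leq a<p$.
\end{proof}

\begin{example}
Over an algebraically closed field, a general $V_1$ of dimension $2b-1$ has a Koszul module of finite length, because the Grassmannian of planes in $A$ has dimension $2b-2$. For such $V_1$ and $b=3$, the complex $S^{10}\to S^{20}\to S^{10}$ is self-dual unless $p=2$. For $b=4$, the complex $S^{35}\to S^{105}\to S^{105}\to S^{35}$ is self-dual unless $p=3$. In particular it is self-dual in characteristic $2$, although $3!$ is not invertible there.
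\end{example}

\section{The Jacobian of Two Binary Forms}\label{binarysec}

In this section $k=\Cc$, $r=b-1$, $\varphi=\varphi_{b,d}$ and $K=\Sym^r(\varphi)$. Put $F=\Sym^{b+d-2}U$ and $G=\Sym^dU$. We identify $U$ with $U^*$, so that $\Pp=\Pp^b$ parametrizes binary forms of degree $b$. Up to a scalar, the transpose of $\varphi$ at a form $z$ sends a form $x$ of degree $d$ to the Jacobian $\Jac(z,x)$.

Write $e=\gcd(b,d)$, $b=e\beta$ and $d=e\delta$. For nonzero $z$ and $x$, Euler's formula shows that $\Jac(z,x)=0$ if and only if $z^d/x^b$ is constant. This happens exactly when $z$ and $x$ are proportional to $q^\beta$ and $q^\delta$ for some form $q$ of degree $e$ (compare \cite{AC}). So $\varphi$ has corank one on the image of
\[\nu:Y=\Pp^e\to\Pp^b,\qquad q\mapsto q^\beta,\]
and is surjective elsewhere. Let $R$ be the local ring of $\Pp$ at a point of $\nu(Y)$, with maximal ideal $\mathfrak n$. Over $R$, the map $\varphi$ is the direct sum of an isomorphism and a map
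\begin{equation}\label{row}
R\theta_1\oplus\dots\oplus R\theta_r\to R\xi,\qquad\theta_i\mapsto f_i\xi,\quad f_i\in\mathfrak n.
\end{equation}
Projection to \eqref{row} gives a homotopy equivalence from $\widetilde K\otimes R$ to the Koszul complex on $f_1,\dots,f_r$.

The pullback $\mc A=\nu^*\varphi:F\otimes\Oo_Y(-\beta)\to G\otimes\Oo_Y$ has cokernel $\mc L=\Oo_Y(\delta)$ and a kernel $\mc E$ of rank $r$. Taking determinants,
\[\mc N=\det\mc E\otimes\mc L^r=\Oo_Y\big(-(r+d)\beta+b\delta\big)=\nu^*\Oo(-r).\]
Lemma \ref{psi} therefore gives an isomorphism
\begin{equation}\label{onY}
\Psi:\nu^*\widetilde{K^\dagger}\xrightarrow{\ \cong\ }\nu^*\widetilde K\quad\text{in }D(Y).
\end{equation}
For $e<b$ the question is whether a duality on $Y$ can be extended to $\Pp^b$.

\begin{proposition}\label{coprime}
If $e=1$, then $K$ is self-dual.
\end{proposition}

\begin{proof}
The scheme $X$ defined by the maximal minors of $\varphi$ is supported on the rational normal curve $\Gamma=\nu(Y)$, which has the expected codimension $r$. By \cite[Theorem A2.10]{Eisenbud}, $K$ and $K^\dagger$ are minimal free resolutions of modules $M$ and $M^\dagger$. These have depth $b+1-r=2$, so each is the module of twisted global sections of its sheaf. It therefore suffices to show that the two sheaves are isomorphic.

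By \eqref{row}, both sheaves are line bundles on $X$. Let $\mc M=\mc Hom(\widetilde{M^\dagger},\widetilde M)$, an $SL_2$-equivariant line bundle on $X$. By \eqref{onY}, $\mc M|_\Gamma$ is trivial. Its generating section is invariant, because $SL_2$ has no nontrivial characters. Any lift of this section to $X$ generates $\mc M$. If $\mc I$ is the ideal of $\Gamma$ in $X$, the obstruction to lifting lies in $H^1(\mc I\mc M)^{SL_2}$.

The conormal bundle of $\Gamma\cong\Pp^1$ in $\Pp^b$ is, equivariantly, $\Sym^{b-2}U\otimes\Oo_{\Pp^1}(-b-2)$. Its $n$-th symmetric power surjects onto $\mc I^n\mc M/\mc I^{n+1}\mc M$. Since $\Gamma$ is a curve, $H^1$ of this sheaf is a quotient of
\[\Sym^n(\Sym^{b-2}U)\otimes\Sym^{n(b+2)-2}U.\]
For $n\geq1$ this representation has no invariants, because $n(b+2)-2>n(b-2)$. The ideal $\mc I$ is nilpotent and taking invariants is exact, so $H^1(\mc I\mc M)^{SL_2}=0$.
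\end{proof}

\begin{lemma}\label{scalar}
If $e\geq2$, then every endomorphism of $\Sym^r\mc A$ in $D(Y)$ acts on $\mc H_0$ and on $\mc H_1$ by one and the same scalar.
\end{lemma}

\begin{proof}
The chain map
\[\Sym^r\mc A\xrightarrow{\ \Delta\ }\mc A\otimes\Sym^{r-1}\mc A\to\mc A\otimes\mc L^{r-1}\]
induces multiplication by $r$ on $\mc H_0$ and the identity on $\mc H_1$, in terms of \eqref{homology}. So it identifies $\mc A\otimes\mc L^{r-1}$ with the canonical truncation of $\Sym^r\mc A$ to homological degrees $0$ and $1$. Truncation is a functor, so it is enough to show that $\End_{D(Y)}(\mc A)=\Cc$.

Since $e\geq2$, we have $H^1(\Oo_Y(-\beta))=0$. The hypercohomology spectral sequence of $\mc Hom(\mc A,\mc A)$ then shows that every endomorphism comes from a chain map, that is, from a pair $(\alpha_F,\alpha_G)\in\End F\times\End G$. Subtracting a scalar, we may assume that it induces zero on $\mc L$. The maps
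\[G\to H^0(\mc L),\qquad F\to G\otimes H^0(\Oo_Y(\beta))\]
are nonzero and equivariant, with irreducible sources, so they are injective. The first gives $\alpha_G=0$, and the second then gives $\alpha_F=0$.
\end{proof}

\begin{proposition}\label{intermediate}
If $1<e<b$, then $K$ is not self-dual.
\end{proposition}

\begin{proof}
Suppose that $\Phi:K^\dagger\to K$ is an isomorphism. By Lemma \ref{scalar}, applied to $\nu^*\Phi\circ\Psi^{-1}$, we may rescale $\Phi$ so that $\nu^*\Phi$ and $\Psi$ agree on $\mc H_0$ and $\mc H_1$.

Localize at a point of $\nu(Y)$ as in \eqref{row}, and put $I=(f_1,\dots,f_r)$. The cycle in $K\otimes K$ that corresponds to $\Phi$ projects to a cycle $\omega$ in the tensor square of the Koszul complex on the $f_i$. We omit powers of $\xi$ from the notation. By \eqref{local}, after multiplying $\omega$ by a unit, its components of homological bidegrees $(0,r)$ and $(1,r-1)$ are congruent modulo $\mathfrak n$ to
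\[1\otimes\theta_1\cdots\theta_r\qquad\text{and}\qquad r\sum_i(-1)^{i-1}\theta_i\otimes\theta_1\cdots\widehat{\theta_i}\cdots\theta_r.\]
The differential has entries in $I$. So the component of bidegree $(0,r-1)$ of the boundary of $\omega$ is congruent modulo $\mathfrak nI$ to
\[(r+1)\sum_i(-1)^{i-1}f_i\otimes\theta_1\cdots\widehat{\theta_i}\cdots\theta_r.\]
Since $\omega$ is a cycle, $I=\mathfrak nI$, and $I=0$ by Nakayama's lemma. But $e<b$, so $\varphi$ is generically surjective and $I\neq0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{binary}]
The case $e=b$ is the theorem of \cite[Section 3.2]{RSWY}. In our notation, $\nu$ is then the identity, and \eqref{onY} lifts to an isomorphism of complexes as in Proposition \ref{lift}. The remaining cases are Propositions \ref{coprime} and \ref{intermediate}.
\end{proof}

\begin{example}
For $d=1$, the map $\varphi_{b,d}$ is a $2\times b$ Hankel matrix in suitable bases, and for $d=b$ it is the map of \cite[Theorem 1.1]{Reed}. If $b$ is prime, then $\Sym^{b-1}(\varphi_{b,d})$ is self-dual for every $d$. The first failure is $(b,d)=(4,2)$, a $3\times5$ matrix that drops rank along the surface of squares in $\Pp^4$. In this case $K$ and $K^\dagger$ are not isomorphic, although Hermite Reciprocity identifies their end terms as representations of $SL_2$.
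\end{example}

\end{document}
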